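\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{\hfill$\spadesuit$}
\allowdisplaybreaks

\begin{document}

\title{Switching interacting particle systems with arbitrary rates:\\ nonlinear hydrodynamics without duality}
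\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Floreani, Giardin\`a, den Hollander, Nandan and Redig derived the linear double diffusivity model from independent, exclusion and inclusion particles on $\Z$ that switch between a fast and a slow state. They assumed that the two switching rates are equal, that these rates are of order $N^{-2}$, and that the initial occupation numbers have bounded second moments.

We determine the hydrodynamic limit of the three systems on $\Z^d$ for every choice of the two switching rates and of the slow jump rate, with arbitrary dependence on $N$. If the switching rates are $O(N^{-2})$, then the limit is a reaction-diffusion system with a quadratic reaction term. At every larger scale it is a nonlinear diffusion equation for the total density, with an explicit nonlinearity. On $\Z$ the initial state only needs to have a bounded macroscopic profile and to satisfy an exponential growth condition at infinity. In $d\ge2$ we show that this is not enough, and that a moment of any order larger than $2d/(d+2)$ suffices. The main case is the inclusion process, for which neither self-duality nor attractiveness is available.
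\end{abstract}

\section{Introduction}

Section~\ref{ss.back} describes the problem and earlier work. Section~\ref{ss.model} introduces the dynamics, Section~\ref{ss.drift} computes its drift and its reversible measures, and Section~\ref{ss.out} explains how the paper is organised.

\subsection{Background and motivation}\label{ss.back}

The switching systems of \cite{FGHNR} consist of \emph{fast} particles, with jump rate $1$, and \emph{slow} particles, with jump rate $\epsilon\in[0,1]$. The hydrodynamic scaling theorem of \cite[Section~2.1]{FGHNR} says that on $\Z$, if particles change type at rate $\Upsilon/N^2$ in both directions and the initial second moments are bounded, then the two densities converge to the solution of
\begin{equation}\label{eq:dd}
\partial_t\rho_0=\Delta\rho_0+\Upsilon(\rho_1-\rho_0),\qquad
\partial_t\rho_1=\epsilon\Delta\rho_1+\Upsilon(\rho_0-\rho_1).
\end{equation}

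Equality of the two switching rates is essential for that proof. It makes the interaction cancel from the drift, and it gives the self-duality by which second moments are propagated. In models of trapping or dormancy, however, there is no reason for the rates to be equal, or to be tuned to the size of the system. When they differ, the product of the two occupation numbers enters the drift. For the inclusion process this is a serious obstacle. The process is not attractive, and its equilibria have geometric tails, so that a relative entropy of order $N^d$ is compatible with a macroscopic mass sitting on one site. When $\epsilon=0$ the slow particles are not even mixed.

In this paper we obtain the hydrodynamic limit for \emph{all} rates and in all dimensions (Theorem~\ref{thm:main}). On $\Z$ we also remove the second moment condition.

\paragraph{Earlier work.}
Multi-layer and multi-species relatives of \eqref{eq:dd} with linear limit equations are studied in \cite{CGV,RW}. Hydrodynamic limits of self-dual inclusion processes can be found in \cite{AZ,DPS}, and \cite{DPS} allows singular initial data in that linear setting. For exclusion with $\epsilon>0$ and switching rates of order $N^{-2}$, our result is of the classical type of \cite{DFL}. Exclusion with one-way switching becomes, after exchanging particles and holes in one layer, the annihilation model of \cite{DFPV}. There a Stefan problem is derived on the torus when the scaled rate diverges no faster than a small multiple of $\sqrt{\log N}$; see \cite{Fu,H,S} for related models. We include these cases, and the elementary case of independent particles, so that the classification is complete. The principal new case is the inclusion process with unequal rates, for which we know of no earlier hydrodynamic limit. Fast reversible reactions at the level of the PDE are studied in \cite{BH}.

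\paragraph{Method.}
Our second moment bound is a particle version of the $L^2$-estimate of Pierre and Schmitt \cite{PS}; see \cite{LP} for rough data and \cite{BBM} for its use in particle approximations. For inclusion the noise is as large as the dissipation in this estimate, and we have to correct the Green function on the lattice scale. Local equilibrium follows from entropy production \cite{GPV}, which we bound in infinite volume by the method of Fritz \cite{Fr} (see also \cite{LM}). We then compare the particles with the PDE in $H^{-1}$, in the spirit of \cite{CY,FS}. As for condensing zero-range processes \cite{LS}, possible concentration of mass produces defect terms. The main point is that concentration of slow particles forces concentration of the reaction term, and that the latter enters the $H^{-1}$-balance with a favourable sign.

\subsection{Three models}\label{ss.model}

Let $d\ge1$, $I=\{0,1\}$ and $\sigma\in\{-1,0,1\}$. The three values of $\sigma$ correspond to exclusion, independent particles and inclusion. A configuration is $\eta=(\eta_i(x))_{(x,i)\in\Z^d\times I}$, with $\eta_i(x)\in\{0,1\}$ if $\sigma=-1$ and $\eta_i(x)\in\N_0$ otherwise. Layer $0$ holds the fast particles and layer $1$ the slow ones. The letter $e$ ranges over the $2d$ unit vectors of $\Z^d$.

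\begin{definition}{\bf [Switching systems with bias]}
For $\epsilon\in[0,1]$, $\gamma\ge0$ and $\kappa\in[-1,1]$, let
\[
L_{\epsilon,\gamma,\kappa}=L_0+\epsilon L_1+\gamma(1+\kappa)L_{0\to1}+\gamma(1-\kappa)L_{1\to0},
\]
where, for local functions $f$,
\begin{align*}
(L_if)(\eta)&=\sum_{x,e}\eta_i(x)(1+\sigma\eta_i(x+e))\,\big[f(\eta-\delta_{(x,i)}+\delta_{(x+e,i)})-f(\eta)\big],\\
(L_{i\to1-i}f)(\eta)&=\sum_{x}\eta_i(x)(1+\sigma\eta_{1-i}(x))\,\big[f(\eta-\delta_{(x,i)}+\delta_{(x,1-i)})-f(\eta)\big].
\end{align*}
Every pair of non-negative switching rates is of this form. The systems of \cite{FGHNR} have $\kappa=0$.\fin
\end{definition}

\subsection{Drift and reversible measures}\label{ss.drift}

The net rate at which a site gains fast particles by switching is $\gamma R_\kappa(\eta_0(x),\eta_1(x))$, where
\begin{equation}\label{eq:R}
\begin{aligned}
R_\kappa(s_0,s_1)&=(1-\kappa)s_1(1+\sigma s_0)-(1+\kappa)s_0(1+\sigma s_1)\\
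&=(1-\kappa)s_1-(1+\kappa)s_0-2\sigma\kappa\,s_0s_1 .
\end{aligned}
\end{equation}
Let $\Theta=[0,1]$ if $\sigma=-1$ and $\Theta=[0,\infty)$ otherwise. The product measure with Bernoulli, Poisson or geometric marginals (for $\sigma=-1,0,1$) and layer densities $(s_0,s_1)\in\Theta^2$ is reversible when $R_\kappa(s_0,s_1)=0$. By the first line of \eqref{eq:R}, the zero set of $R_\kappa$ in $\Theta^2$ is a curve along which both coordinates are non-decreasing. Its point with $s_0+s_1=s$ is $(\Phi_0(s),\Phi_1(s))$, where
\begin{equation}\label{eq:Phi}
\Phi_i(s)=\frac s2-(-1)^i\,\frac{\kappa s(2+\sigma s)}{2+2\sqrt{1+\sigma\kappa^2s(2+\sigma s)}},
\qquad\text{and we put}\quad \Phi=\Phi_0+\epsilon\Phi_1 .
\end{equation}
Since $\Phi_0,\Phi_1$ are non-decreasing and add up to the identity, $\Phi$ is non-decreasing and $1$-Lipschitz.

\subsection{Outline}\label{ss.out}

Section~\ref{s.hydro} states the hydrodynamic limit and discusses its hypothesis and the limit equations. The proof occupies the rest of the paper. Section~\ref{s.apriori} bounds second moments and entropy production, Section~\ref{s.limit} derives properties of limit points, and Section~\ref{s.ident} identifies them. Appendix~\ref{s.app} constructs the process.

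\section{The hydrodynamic limit}\label{s.hydro}

Section~\ref{ss.micmac} contains the main theorem and a counterexample. Section~\ref{ss.pde} collects what we need about the macroscopic equations.

\subsection{From microscopic to macroscopic}\label{ss.micmac}

Let $\cL_N=N^2L_{\epsilon_N,\gamma_N,\kappa_N}$, where
\begin{equation}\label{eq:par}
\epsilon_N\to\epsilon\in[0,1],\qquad \kappa_N\to\kappa\in[-1,1],\qquad \Upsilon_N:=N^2\gamma_N\to\Upsilon\in[0,\infty].
\end{equation}
Every sequence of parameters has a subsequence of this kind. For functions on $\Z^d$ we write $\la f,h\ra=N^{-d}\sum_xf(x)h(x)$, and $\|\cdot\|_q$ for the corresponding norms. A function on $\R^d$ is regarded as a function on $\Z^d$ by evaluating it at $x/N$. Put
\[
n=\eta_0+\eta_1,\qquad m=\eta_0+\epsilon_N\eta_1,\qquad v(u)=\exp\big(-c_0\sqrt{1+|u|^2}\big),
\]
where $c_0>0$ is fixed and arbitrarily large.

By the \emph{process} $\{\eta(t)\colon t\ge0\}$ we mean any c\`adl\`ag solution of the local martingale problem for $\cL_N$ on local functions such that $\sup_{t\le T}\la v,n(t)\ra<\infty$ a.s.\ for all $T$. A solution exists whenever $\la v,n(0)\ra<\infty$ a.s.\ (Appendix~\ref{s.app}). Our results hold for every solution, so uniqueness plays no role.

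\begin{assumption}{\bf [Initial conditions]}\label{ass}
\begin{itemize}
\item[(i)] There are bounded measurable $\bar\rho_0,\bar\rho_1\colon\R^d\to\Theta$ such that $\la\phi,\eta_i(0)\ra\to\int\phi\bar\rho_i$ in probability for all $i\in I$ and $\phi\in C_c^\infty(\R^d)$.
\item[(ii)] The random variables $\la v,n(0)^\alpha\ra$, $N\in\N$, are tight, where $\alpha=1$ if $d=1$, and $\alpha$ is some number larger than $2d/(d+2)$ if $d\ge2$.\fin
\end{itemize}
\end{assumption}

Condition (ii) holds if $\sup_{N,x,i}\E[\eta_i(x,0)^\alpha]<\infty$. In $d=1$ its local version follows from (i), so it only restricts the growth of the mass at infinity.

\begin{theorem}{\bf [Hydrodynamic limit for all rates]}\label{thm:main}
Let $d\ge1$ and $\sigma\in\{-1,0,1\}$, and suppose that \eqref{eq:par} and Assumption~\ref{ass} hold. Let $T>0$ and $\phi\in C_c^\infty(\R^d)$.
\begin{itemize}
\item[(a)] If $\Upsilon<\infty$, then $\sup_{t\le T}|\la\phi,\eta_i(t)\ra-\int\phi\rho_i(t)|\to0$ in probability for $i\in I$, where $(\rho_0,\rho_1)$ is the unique bounded weak solution of
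\begin{equation}\label{eq:RD}
\begin{cases}
\partial_t\rho_0=\Delta\rho_0+\Upsilon R_\kappa(\rho_0,\rho_1),\\
\partial_t\rho_1=\epsilon\Delta\rho_1-\Upsilon R_\kappa(\rho_0,\rho_1),
\end{cases}
\qquad \rho_i(0)=\bar\rho_i .
\end{equation}
\item[(b)] If $\Upsilon=\infty$, then $\sup_{t\le T}|\la\phi,n(t)\ra-\int\phi\rho(t)|\to0$ in probability, where $\rho$ is the unique bounded weak solution of
\begin{equation}\label{eq:ND}
\partial_t\rho=\Delta\Phi(\rho),\qquad\rho(0)=\bar\rho_0+\bar\rho_1 .
\end{equation}
Moreover, the layers have densities $\rho_i=\Phi_i(\rho)$: for every $\psi\in C_c([0,T]\times\R^d)$,
\[
\int_0^T\la\psi(t),\eta_i(t)\ra\,\dd t\to\int_0^T\!\!\int\psi\rho_i\quad\text{in probability.}
\]
\end{itemize}
\end{theorem}

The theorem of \cite{FGHNR} is the case $d=1$, $\kappa_N=0$, $\epsilon_N=\epsilon$, $\Upsilon_N=\Upsilon\in(0,\infty)$, with continuous profiles and bounded second moments.

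\begin{remark}{\bf [Fick's law]}
A central observation of \cite{FGHNR} is that the total density in \eqref{eq:dd} violates Fick's law. By part (b), the law is restored as soon as $N^2\gamma_N\to\infty$, however slowly, with diffusivity $\Phi'(\rho)\ge0$. The diffusivity may degenerate. For $\sigma=1$, $\epsilon=0$ and $0<\kappa<1$, the equation $R_\kappa=0$ reads $s_1(1-\kappa-2\kappa s_0)=(1+\kappa)s_0$, so the fast layer saturates:
\begin{equation}\label{eq:sat}
\Phi=\Phi_0\le\frac{1-\kappa}{2\kappa}.
\end{equation}
For $\sigma=-1$ and $|\kappa|=1$ the function $\Phi$ is piecewise linear, and \eqref{eq:ND} is a Stefan problem.\fin
\end{remark}

The distinction between $d=1$ and $d\ge2$ in Assumption~\ref{ass} is necessary.

\begin{proposition}{\bf [First moments do not suffice in $d\ge2$]}\label{prop:counter}
Let $d\ge2$, $\sigma=1$, $\epsilon_N=0$ and $\kappa_N=\Upsilon_N=1$. There are initial conditions with $\E[\eta_i(x,0)]=1$ that satisfy Assumption~\ref{ass}(i) with $\bar\rho_i=1$, and for which the conclusion of Theorem~\ref{thm:main}(a) fails.
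\end{proposition}

\begin{proof}
Let $K=\lfloor N(\log N)^{-1/4}\rfloor$ and $M=K^d$, and let $\mathcal P$ be a uniformly chosen translate of $K\Z^d$. Put $M$ particles of each type on every site of $\mathcal P$, and none elsewhere. Slow particles neither move nor switch, so $\eta_1\ge M$ on $\mathcal P$ at all times. Let $Y$ be the walk that jumps to each neighbour at rate $N^2$. Fix $t>0$, and set
\[
\psi_s(x)=\mathbf E_x\Big[v(Y_{t-s}/N)^3\exp\Big(-2M\int_0^{t-s}\mathbf 1_{\mathcal P}(Y_r)\,\dd r\Big)\Big].
\]
Given $\mathcal P$, the process $\la\psi_s,\eta_0(s)\ra$ has drift $2\la\psi_s\eta_0,M\mathbf 1_{\mathcal P}-1-\eta_1\ra\le0$, so it is a non-negative supermartingale. By Cauchy--Schwarz,
\[
\E\la v^3,\eta_0(t)\ra\le C\,\mathbf E_0[\ee^{-4M\mathfrak l}]^{1/2},
\]
where $\mathfrak l$ is the time $Y$ spends at $0$ before time $t$. The variable $N^2\mathfrak l/\log N$ in $d=2$ (see \cite{ET}), and the variable $N^2\mathfrak l$ in $d\ge3$, converge in law to exponential variables. Hence $M\mathfrak l\to\infty$ in probability, and the fast density at time $t$ tends to $0$. On the other hand, the solution of \eqref{eq:RD} is constant in space, with $\rho_1\le2$ and therefore $\rho_0(t)\ge\ee^{-6t}$.
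\end{proof}

Thus the range of $\alpha$ in Assumption~\ref{ass} is optimal in $d=1,2$. For $d\ge3$ we leave open whether the theorem holds for the inclusion process when $1<\alpha\le2d/(d+2)$.

\subsection{Existence and uniqueness of the solution}\label{ss.pde}

A bounded weak solution is a bounded function on $[0,T]\times\R^d$, with values in $\Theta^2$ for \eqref{eq:RD} and in $\Theta+\Theta$ for \eqref{eq:ND}, that satisfies the time-integrated equation against all test functions in $C_c^\infty(\R^d)$.

For \eqref{eq:RD}, Picard iteration in $L^\infty$ gives a local mild solution. The reaction vector field does not point out of $\Theta^2$, so this set is invariant by the maximum principle. This gives global existence when $\sigma=-1$, and for $\sigma\kappa=0$ the system is linear. If $\sigma=1$ and $\kappa>0$, then $R_\kappa\le0$ for $s_0\ge(1-\kappa)/2\kappa$. Hence $\rho_0\le\max\{\|\bar\rho_0\|_\infty,(1-\kappa)/2\kappa\}$, and $\rho_1$ solves a linear equation with bounded coefficients. For $\kappa<0$ exchange the layers. By the mild formulation, $\rho_0+\epsilon\rho_1$ is continuous for $t>0$.

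For \eqref{eq:ND} we use the following fact \cite{BC}. If $\Phi$ is continuous and non-decreasing with $\Phi(0)=0$, then there is an order-preserving semigroup of weak solutions on $L^1\cap L^\infty(\R^d)$ that does not increase the supremum norm. Bounded non-negative data are reached by a monotone limit.

We will prove convergence to \emph{any} bounded weak solution. Assumption~\ref{ass} can be met for every pair of profiles by product measures, so uniqueness follows. From now on we fix a solution and write, in both regimes,
\[
\rho=\rho_0+\rho_1,\qquad\fm=\rho_0+\epsilon\rho_1,\qquad\text{so that}\quad\partial_t\rho=\Delta\fm .
\]

\begin{lemma}{\bf [Linear stability]}\label{lem:duh}
Let $\omega(t,u)=\ee^{-\lambda t}v(u)^{12}$ and $D\in[0,1]$. Let $Y,S$ be signed Radon measures on $[0,T]\times\R^d$ whose total variations integrate $\omega$. Suppose that $Y(\partial_t\phi+D\Delta\phi)+S(\phi)=0$ for all $\phi\in C_c^\infty([0,T]\times\R^d)$ with $\phi(T)=0$. Then $|Y|(\omega)\le(2/\lambda)|S|(\omega)$ for $\lambda\ge\lambda_0(c_0,d)$.
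\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty$ with $|\psi|\le\omega$, and put $\phi(t)=\int_t^T\ee^{(s-t)D\Delta}\psi(s)\,\dd s$. This function and its derivatives have Gaussian decay, so it is an admissible test function, and $Y(\psi)=S(\phi)$. Since $\Delta v^{12}\le Cv^{12}$, we have $|\phi|\le\omega/(\lambda-C)$.
\end{proof}

\section{A priori estimates}\label{s.apriori}

Section~\ref{ss.conv} fixes conventions. Section~\ref{ss.second} bounds second moments, and Section~\ref{ss.ent} uses them to bound the entropy production.

\subsection{Conventions}\label{ss.conv}

We may take $\alpha\le2$. By conditioning on an initial event of probability close to $1$, we may also assume that $\la v,n(0)^\alpha\ra\le C$ a.s. Throughout, $N$ is large, and constants $C$ depend neither on $N$ nor on the parameter $\lambda$ of Lemma~\ref{lem:duh}. We use the convention $0^0=1$.

Let $\tau_z$ be the shift by $z$, and put
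\[
\nabla_e=N(\tau_e-1),\quad P=\frac1{2d}\sum_e\tau_e,\quad\Delta_N=2dN^2(P-1),\quad G=(1-\Delta_N)^{-1},\quad\|f\|_{-1}^2=\la f,Gf\ra .
\]
Fix a smooth even $\varphi\colon\R^d\to[0,1]$ that equals $1$ on $[-1,1]^d$ and vanishes outside $[-2,2]^d$. Let $A_l$ be convolution with the probability kernel on $\Z^d$ proportional to $\varphi(\cdot/l)$. A direct computation gives
\begin{equation}\label{eq:drift}
\cL_N\eta_i=\epsilon_N^i\Delta_N\eta_i+(-1)^i\Upsilon_NR_{\kappa_N}(\eta_0,\eta_1),\qquad\cL_Nn=\Delta_Nm .
\end{equation}

The kernel $q_s$ of $\ee^{s\Delta_N}$ satisfies the standard bounds
\begin{equation}\label{eq:heat}
N^dq_s\le Cs^{-d/2},\qquad\sum_z|\nabla_eq_s(z)|\le Cs^{-1/2},\qquad\sum_z|\nabla_e\nabla_{e'}q_s(z)|\le Cs^{-1}.
\end{equation}
Interpolating between $\alpha=1$ and $\alpha=2$, we get
\begin{equation}\label{eq:sob}
\|f\|_{-1}^2=\int_0^\infty\ee^{-s}\la f,q_s*f\ra\,\dd s,\qquad\la f,q_s*f\ra\le Cs^{-d(1/\alpha-1/2)}\|f\|_\alpha^2 .
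\end{equation}
This bound is integrable at $s=0$ because $\alpha>2d/(d+2)$, which also holds for $d=\alpha=1$.

We will apply Dynkin's formula to non-local functions whose dependence on the site $x$ decays at least like $v(x/N)^3$. Until $\la v,n\ra$ exceeds a level $k$ we have $n\le C_{k,N}/v$, so these functions and their images under $\cL_N$ are uniformly approximated by local truncations. We let $k\to\infty$ by using Fatou's lemma for non-negative terms and, once it is proved, Lemma~\ref{lem:energy} for the other terms.

\subsection{Second moments}\label{ss.second}

Switching does not change $n$. The following estimate is therefore uniform in the switching rates.

\begin{lemma}{\bf [Energy estimate]}\label{lem:energy}
Let $w=v^j$ with $j\ge3$. Then
\begin{equation}\label{eq:energy}
\sup_{t\le T}\E\|wn(t)\|_{-1}^2\le C,\qquad\sup_{z\in\Z^d}\E\int_0^T\la\tau_z(wn),wm\ra\,\dd t\le C .
\end{equation}
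Moreover, there are random variables $\Xi_N\ge0$ with $\E\Xi_N^2\to0$ such that
\begin{equation}\label{eq:mass}
\sup_{t\le T}\la w,n(t)\ra\le C+\Xi_N .
\end{equation}
\end{lemma}

\begin{proof}
Summation by parts and $\Delta_NG=G-1$ give
\begin{equation}\label{eq:B}
\la Gf,w\Delta_Nh\ra=\la Bf-f,wh\ra,\qquad
Bf=\Big(1+\frac{\Delta_Nw}{w}\Big)Gf+\sum_e\frac{\nabla_ew}{w}\,\nabla_eGf .
\end{equation}
The coefficients of $B$ are bounded and Lipschitz in $x/N$, uniformly in $N$. In particular, $\|Bf\|_2\le C\|f\|_{-1}$.

Let $N^2c_{x,e}$ be the total rate of jumps from $x$ to $x+e$, and let
\[
\bar c(x)=\frac1{2d}\sum_ec_{x,e},\qquad\text{i.e.,}\qquad\bar c=m+\sigma\sum_{i\in I}\epsilon_N^i\,\eta_i\,P\eta_i .
\]
Let $K$ be a symmetric finite linear combination of shifts, let $k$ be the kernel of $KG$, and put $Q_K=\frac12\la wn,KG(wn)\ra$. By \eqref{eq:drift} and \eqref{eq:B},
\begin{equation}\label{eq:LQ}
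\cL_NQ_K=-\la K(wn),wm\ra+\la BK(wn),wm\ra+\Gamma_K .
\end{equation}
Here, with $\chi_{x,e}=w(\delta_{x+e}-\delta_x)$,
\begin{align*}
\Gamma_K&=\frac{N^2}2\sum_{x,e}c_{x,e}\la\chi_{x,e},KG\chi_{x,e}\ra\\
&=N^{-d}\sum_{x,e}c_{x,e}\Big\{(w\,\tau_ew)(x)\,N^2\big(k(0)-k(e)\big)+\tfrac12k(0)(\nabla_ew)^2(x)\Big\}.
\end{align*}
The kernel of $G$ satisfies $N^2(G(0)-G(e))=(1-G(0))/2d$ and $G(0)\to0$. Also $PG=G+(G-1)/(2dN^2)$. Hence, with deterministic $o(1)$,
\begin{equation}\label{eq:noise}
\Gamma_1=(1+o(1))\la w^2,\bar c\ra,\qquad\Gamma_P=o(1)\la w^2,\bar c\ra,\qquad|\Gamma_K|\le\|K\|_{2\to2}\,\Gamma_1 .
\end{equation}

Take $K=1+\frac12P$, so that $Q_K$ is comparable to $\|wn\|_{-1}^2$. The quantity $\sum_i\epsilon_N^i\la w\eta_i,P(w\eta_i)\ra$ is bounded both by $\la wn,wm\ra$ and by $\la P(wn),wm\ra$. Therefore
\[
\Gamma_K\le2\la w^2,m\ra+\big(\tfrac12+o(1)\big)\la wn,wm\ra+\tfrac12\la P(wn),wm\ra .
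\]
Since $m\le n$, we have $\|wm\|_2^2\le\la wn,wm\ra$. So \eqref{eq:LQ} and Young's inequality give
\[
\cL_NQ_K\le-\tfrac14\la wn,wm\ra+C(1+Q_K).
\]
At time $0$ we have $Q_K\le C$ by \eqref{eq:sob}. Gronwall's lemma gives the first bound in \eqref{eq:energy}, the second bound for $z=0$, and $\E\int_0^T\Gamma_1\,\dd t\le C$.

For general $z$ take $K=1+\frac12(\tau_z+\tau_{-z})$. Then $0\le Q_K\le\|wn\|_{-1}^2$, and the expected time integrals of the last two terms in \eqref{eq:LQ} are bounded uniformly in $z$. This proves \eqref{eq:energy}.

Finally, $\cL_N\la w,n\ra\le C\la w,n\ra$, and the Dynkin martingale of $\la w,n\ra$ has bracket at most $CN^{-d}\int\la w^2,\bar c\ra\,\dd t$. Doob's inequality and Gronwall's lemma give \eqref{eq:mass}.
\end{proof}

From now on $w=v^6$. Lemma~\ref{lem:energy} with $j=3$ and $j=6$ shows that
\begin{equation}\label{eq:second}
\E\int_0^T\la w,n+nm\ra\,\dd t\le C,\qquad nm=\eta_0^2+(1+\epsilon_N)\eta_0\eta_1+\epsilon_N\eta_1^2 .
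\end{equation}
Consequently, for smooth $\phi$ with $|\phi|+|\nabla\phi|\le Cw$, the Dynkin martingales $M_i$ of $\la\phi,\eta_i\ra$ satisfy
\begin{equation}\label{eq:mart}
\E\sup_{t\le T}M_i(t)^2\le C(1+\Upsilon_N)N^{-d},\qquad\E\sup_{t\le T}(M_0+M_1)(t)^2\le CN^{-d}.
\end{equation}

\subsection{Entropy production}\label{ss.ent}

A \emph{bond} $b$ is an edge of the two-layer graph with a fixed orientation. Vertical bonds point from layer $0$ to layer $1$. The speed $s_b$ is $N^2\epsilon_N^i$ for a horizontal bond in layer $i$, and $\Upsilon_N$ for a vertical bond. Bonds of speed zero are discarded. The forward and backward jump rates are written as $s_bc_b^\pm(\eta)$.

Let $\Lambda_k=\{x\colon|x|_\infty\le k\}$, let $\eta^k$ be the restriction of $\eta(t)$ to $\Lambda_k\times I$, and let $p$ be its law. If $b$ has an endpoint in $\Lambda_k\times I$, let $\xi^b$ be the effect of a forward jump on a restricted configuration $\xi$, whenever this is defined. Put
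\begin{gather*}
J^+(\xi)=\E[c_b^+;\,\eta^k=\xi],\qquad J^-(\xi)=\E[c_b^-;\,\eta^k=\xi^b],\\
\cD_b^k(t)=\sum_\xi(J^+-J^-)\log\frac{J^+}{J^-}\ \ge\ \sum_\xi\big(\sqrt{J^+}-\sqrt{J^-}\big)^2 .
\end{gather*}
The same definition applies to any finite set of sites. By the log-sum inequality, the result increases with the set.

\begin{lemma}{\bf [Entropy production]}\label{lem:ent}
Let $\sigma=\pm1$, and suppose that $\Upsilon<\infty$ or $|\kappa|<1$. For every $L\in\N$,
\[
\sum_{b\subset\Lambda_{LN}\times I}s_b\int_0^T\cD_b^{LN}(t)\,\dd t\le C_LN^d,
\]
where the sum runs over horizontal bonds if $\Upsilon<\infty$, and over all bonds if $\Upsilon=\infty$.
\end{lemma}

\begin{proof}
Let $\mathfrak h=\log\frac{1+\kappa_N}{1-\kappa_N}$ if $\Upsilon=\infty$, and $\mathfrak h=0$ otherwise. Then $\mathfrak h$ is bounded. Define
\[
\hat p(\xi)=p(\xi)\,\ee^{\mathfrak h\sum_x\xi_0(x)},\qquad H_k=\sum_\xi p\log\hat p,\qquad g=\log\frac{\hat p(\xi^b)}{\hat p(\xi)} .
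\]
Shannon entropy is subadditive, and on $\N_0$ it is maximal, for a given mean, at the geometric law. Hence $|H_k|\le C\sum_{x\in\Lambda_k}(1+\E n(x))$.

\medskip\noindent\underline{Step 1: Integrability.}
We claim that
\begin{equation}\label{eq:int}
\sum_\xi\big(J^+\ee^{g/2}+J^-\ee^{-g/2}\big)\le
\begin{cases}
C\,\E[1+\eta_i(x)^2+\eta_i(y)^2],&b=\{(x,i),(y,i)\},\\
C\,\E[(1+n+\eta_0\eta_1)(x)],&b=\{(x,0),(x,1)\}.
\end{cases}
\end{equation}
In the first case let $x$ be an endpoint in $\Lambda_k$. Then
\[
c_b^+\ee^{g/2}\le(1+\eta_i(y))^2+(1+\eta_i(x))^2\ee^g .
\]
The last term is a function of $\eta^k$, and its expectation is at most $C\sum_\xi p(\xi^b)(1+\xi_i(x))^2\le C\E(2+\eta_i(x))^2$. In the second case $J^+\ee^{g/2}\le Cc_b^+(\xi)(p(\xi)+p(\xi^b))$. The terms with $J^-$ are symmetric.

By \eqref{eq:second}, the expected number of jumps that affect $\Lambda_k$ is finite. The forward equation then gives
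\begin{equation}\label{eq:dH}
H_k(T)-H_k(0)=\int_0^T\sum_bs_b\sum_\xi(J^+-J^-)\,g\ \dd t .
\end{equation}
To justify this, first replace $p\log p$ by $(p+\delta)\log(p+\delta)-\delta\log\delta$ and then let $\delta\downarrow0$. For each direction of each bond, the positive part of the integrand is dominated thanks to \eqref{eq:int}, and the negative part converges monotonically.

\medskip\noindent\underline{Step 2: The contribution of a bond.}
For an interior horizontal bond, $c_b^+(\xi)=c_b^-(\xi^b)$ because $\sigma=\pm1$. For a vertical bond, $(1-\kappa_N)c_b^+(\xi)=(1+\kappa_N)c_b^-(\xi^b)$. Hence each interior bond of the kind appearing in the statement contributes $-s_b\cD_b^k$ to the integrand in \eqref{eq:dH}. If $\Upsilon<\infty$, the vertical bonds are bounded above by \eqref{eq:int}. For a bond that crosses the boundary we use that, for any $r>0$,
\[
(J^+-J^-)g\le r\,(J^+-J^-)\log\frac{J^+}{J^-}+\frac1r\big(J^+g_+^2+J^-g_-^2\big).
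\]
Indeed, by symmetry suppose that $J^+>J^-$. Either $g\le r\log(J^+/J^-)$, or else $g>0$ and $J^+-J^-\le J^+\log(J^+/J^-)\le J^+g/r$.

\medskip\noindent\underline{Step 3: Summation over boxes.}
Let $\mathsf D_k$ be the sum of $s_b\int_0^T\cD_b^k$ over the relevant interior bonds, and $\mathsf B_k$ the same sum over the boundary bonds. Let $\mathsf e(x)=\E\int_0^T(1+n+nm)(x)\,\dd t$. We have shown that
\[
\mathsf D_k\le H_k(0)-H_k(T)+C\sum_{x\in\Lambda_k}\mathsf e(x)+r\,\mathsf B_k+\frac{CN^2}r\sum_{|x|_\infty\in\{k,k+1\}}\mathsf e(x).
\]
Multiply by $a_k=N^{-1}\exp(-12c_0\sqrt d\,k/N)$ and sum over $k\ge0$. By monotonicity, $\mathsf D_j\ge\sum_{k<j}\mathsf B_k$. Hence $\sum_ja_j\mathsf D_j\ge cN\sum_ka_k\mathsf B_k$ for some $c>0$. Also $\sum_ja_j\mathsf D_j<\infty$, as one sees by bounding the boundary terms directly with \eqref{eq:int}. With $r=cN/2$ the terms $\mathsf B_k$ can therefore be absorbed. Since $\sum_{k\ge|x|_\infty}a_k\le Cw(x/N)^2$, the bounds \eqref{eq:mass} and \eqref{eq:second} give $\sum_ka_k\mathsf D_k\le CN^d$. The claim follows because $\mathsf D_k\ge\mathsf D_{LN}$ for $k\ge LN$.
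\end{proof}

\section{Limit points}\label{s.limit}

Section~\ref{ss.lim} introduces the limit points. Section~\ref{ss.loc} shows that they are in local equilibrium, and Section~\ref{ss.rel} compares them with the solution of the PDE.

\subsection{Macroscopic and local limits}\label{ss.lim}

To a non-negative random field $F(t,x)$ we associate the measure $\dd t\,N^{-d}\sum_xF(t,x)\delta_{x/N}$ on $[0,T]\times\R^d$. A local function $F$ defines the field $F(\tau_x\eta(t))$. Fix a large $\lambda$, whose choice will depend only on the constants $C$. Let $\omega=\ee^{-\lambda t}w^2$, and write
\[
[F]_N=\E\int_0^T\la\omega(t),F(t)\ra\,\dd t .
\]

By \eqref{eq:second}, the measures associated with $\eta_0$, $\eta_1$, $\eta_0\eta_1$ and with the indicators of all finite patterns are tight in the vague topology. Any subsequence has a further subsequence along which they converge jointly in law and
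\[
\Pi=\lim_N\,[\eta_0\eta_1]_N
\]
exists. We work along such a subsequence. Denote the limits of the first three measures by $X_0,X_1,X_{01}$, and identify absolutely continuous measures with their densities.

The limiting densities of the patterns define random translation-invariant probability measures $\nu_{t,u}$ on configurations. No probability is lost here, because first moments are bounded. For a random measure $X$ and a function $F(t,u,\eta)$, put
\[
[X]=\E\int\omega\,\dd X,\qquad[F]=\E\int_0^T\!\!\int\omega(t,u)\,\nu_{t,u}\big(F(t,u,\cdot)\big)\,\dd u\,\dd t .
\]
Let $\theta_i(\eta)$ be the spatial average of $\eta_i$ given by the ergodic theorem, and put
\[
\theta=\theta_0+\theta_1,\qquad\vartheta=\theta_0+\epsilon\theta_1 .
\]

The following facts follow by truncation from \eqref{eq:mass} and \eqref{eq:second}.
\begin{itemize}
\item For local $F\ge0$ we have $\liminf_N[F]_N\ge[F]$. Also $\Pi\ge[X_{01}]$.
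\item For bounded continuous $\phi$ we have $[\eta_i\phi]_N\to[X_i\phi]$.
\item Let $\phi^N\to\phi$ in $L^1_{\rm loc}$ be deterministic and uniformly bounded. Then $[F\phi^N]_N\to[F\phi]$ for bounded local $F$, and $[m\phi^N]_N\to[\vartheta\phi]$.
\item If $\epsilon^i>0$ or $\sigma=-1$, then $X_i=\nu_{t,u}(\theta_i)$ and $[\theta_i^2]<\infty$.
\end{itemize}

Put $S=(1-\kappa)X_1-(1+\kappa)X_0-2\sigma\kappa X_{01}$. By \eqref{eq:drift} and \eqref{eq:mart}, the following hold a.s., weakly and with the initial data $\bar\rho_i$:
\begin{align}
&\partial_t(X_0+X_1)=\Delta(X_0+\epsilon X_1),\label{eq:lim0}\\
&\partial_tX_i=\epsilon^i\Delta X_i+(-1)^i\Upsilon S&&\text{if }\Upsilon<\infty.\label{eq:lim1}
\end{align}
Dividing Dynkin's formula for $\eta_0$ by $\Upsilon_N$, we also get
\begin{equation}\label{eq:lim2}
S=0\quad\text{and}\quad[R_{\kappa_N}(\eta_0,\eta_1)]_N\to0\qquad\text{if }\Upsilon=\infty .
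\end{equation}

We call the parameters \emph{linear} if $\sigma\kappa=0$, or if $\sigma=|\kappa|=1$ and $\Upsilon=\infty$. In the rest of this section the parameters are not linear. In particular, $\sigma=\pm1$.

\subsection{Local equilibrium}\label{ss.loc}

Let $\bar\nu(F)=[F]/[1]$. This is a translation-invariant probability measure on configurations. Write $\mathrm{av}(F)$ for the spatial average of $F$, and put
\[
V_i=\frac1{4d}\sum_e\big(\eta_i(0)-\sigma\eta_i(e)\big)^2 .
\]
In this subsection the argument of $\eta_i$ or $n$ is a site.

\begin{lemma}{\bf [Local equilibrium]}\label{lem:loc}
The following hold $\bar\nu$-a.s.:
\[
\mathrm{av}(\eta_0\eta_1)=\theta_0\theta_1,\qquad
\mathrm{av}(V_i)=\theta_i+\theta_i^2\ \text{ if }\epsilon^i>0,\qquad
R_\kappa(\theta_0,\theta_1)=0\ \text{ if }\Upsilon=\infty .
\]
\end{lemma}

\begin{proof}
The proof has two cases.

\medskip\noindent\underline{Case $\Upsilon<\infty$ or $|\kappa|<1$.}
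Fix a box, a bond $b$ in it with $s_b\to\infty$, and a pattern $\xi$. By Lemma~\ref{lem:ent} and monotonicity, the average of $|J^+(\xi)-J^-(\xi)|$ over time and over translates in $\Lambda_{LN}$ tends to $0$. Thus the jump across $b$ maps the measure $c_b^+\bar\nu$ to $c_b^-\bar\nu$.

If $\epsilon^i>0$, it follows that the probability of a pattern does not change when particles are moved inside layer $i$. Hence, given the other layer, $\eta_i$ is exchangeable. By de Finetti's theorem it is conditionally i.i.d., with one-site law $\mathsf p$ equal to its empirical distribution. A single jump does not change $\mathsf p$. For $\sigma=1$ this gives $\mathsf p(j+1)\mathsf p(k)=\mathsf p(j)\mathsf p(k+1)$ for all $j,k$, so $\mathsf p$ is geometric. For $\sigma=-1$ it is Bernoulli. In both cases it has mean $\theta_i$ and variance $\theta_i(1+\sigma\theta_i)$. The first two claims follow from the law of large numbers, after truncating $\eta_1$ in the first one.

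If $\Upsilon=\infty$, take for $b$ the vertical bond at the origin. A switch does not change $(\theta_0,\theta_1)$. So the conditional mean of $R_\kappa(\eta_0(0),\eta_1(0))=c_b^--c_b^+$ given $(\theta_0,\theta_1)$ is zero. By the first claim this conditional mean is $R_\kappa(\theta_0,\theta_1)$.

\medskip\noindent\underline{Case $\sigma=-1$, $|\kappa|=1$, $\Upsilon=\infty$.}
Now $R_\kappa$ has one sign, so \eqref{eq:lim2} shows that it vanishes at every site, $\bar\nu$-a.s. Put $j=1$ if $\kappa=1$ and $j=0$ if $\kappa=-1$. Then a.s.
\begin{equation}\label{eq:relaxed}
\eta_j=\mathbf 1\{n\ge1\},\qquad\eta_{1-j}=\mathbf 1\{n=2\}.
\end{equation}
For a local function $F$ of $n$, Dynkin's formula divided by $N^2$ gives
\begin{equation}\label{eq:stat}
\bar\nu\big((L_0+\epsilon L_1)F\big)=0 .
\end{equation}

We show by induction on $|z|_1$ that $F_z=\mathbf 1\{n(0)=2,\,n(z)=0\}$ vanishes a.s. First take $F=\mathbf 1\{n(0)=2\}$ in \eqref{eq:stat}. The exchanges of the values $1$ and $2$ cancel by translation invariance, which leaves $(1+\epsilon)\sum_e\bar\nu(F_e)=0$. Next suppose that $F_z=0$ a.s., and let $|z+e|_1=|z|_1+1$. By \eqref{eq:stat} with $F=F_z$, a.s.\ no jump of a fast particle can produce $F_z=1$. If $\kappa=1$, then on $\{n(-e)=2,\,n(z)=0\}$ we have $n(0)=1$ a.s., and the jump from $-e$ to $0$ would do so. If $\kappa=-1$, then on $\{n(0)=2,\,n(z+e)=0\}$ we have $n(z)=1$ a.s., and the jump from $z$ to $z+e$ would do so. Hence $F_{z+e}=0$ a.s.

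Thus a.s.\ either $\eta_{1-j}\equiv0$ or $\eta_j\equiv1$, which gives the first and third claims. On such configurations horizontal jumps preserve \eqref{eq:relaxed}. So, if $\epsilon^i>0$, \eqref{eq:stat} says that the law of $\eta_i$ is invariant for the symmetric simple exclusion process on $\Z^d$. Every such law is a mixture of Bernoulli product measures \cite[Chapter~VIII.1]{L}, which gives the second claim.
\end{proof}

\subsection{Relative energy}\label{ss.rel}

Let $\rho^N,\fm^N$ be the spatial convolutions of $\rho,\fm$ with a smooth probability kernel of width $N^{-1/4}$. They converge boundedly and in $L^1_{\rm loc}$ to $\rho,\fm$, and $\partial_t\rho^N=\Delta_N\fm^N+O(1/N)$.

\begin{proposition}{\bf [Relative energy inequality]}\label{prop:rel}
There is a constant $C_0$, independent of $\lambda$, such that
\begin{equation}\label{eq:rel}
[\theta_0^2+\epsilon\theta_1^2]+(1+\epsilon)\Pi-\limsup_N\,[n\fm^N]_N-[\rho(\vartheta-\fm)]\le\frac{C_0}\lambda\,[(\vartheta-\fm)^2].
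\end{equation}
\end{proposition}

\begin{proof}
Put $f=w(n-\rho^N)$ and $h=w(m-\fm^N)$.

\medskip\noindent\underline{Step 1: The energy balance.}
The field $f(0)$ is bounded in $\|\cdot\|_1$ and $\|\cdot\|_\alpha$, has uniformly small tails, and tends to $0$ vaguely in probability. By the local central limit theorem, $\la f(0),q_s*f(0)\ra\to0$ in probability for every $s>0$. Dominated convergence in \eqref{eq:sob} gives $\E\|f(0)\|_{-1}^2\to0$. As in \eqref{eq:LQ},
\[
(\partial_t+\cL_N)\tfrac12\|f\|_{-1}^2=-\la f,h\ra+\la Bf,h\ra+\Gamma_1+O(1/N)\|f\|_{-1}.
\]
Apply Dynkin's formula to $\frac12\ee^{-\lambda t}\|f\|_{-1}^2$, drop the final value, and use \eqref{eq:noise}. This gives
\begin{equation}\label{eq:bal}
\big[(n-\rho^N)(m-\fm^N)-\bar c\big]_N\le\E\int_0^T\ee^{-\lambda t}\Big(\la Bf,h\ra-\frac\lambda2\|f\|_{-1}^2\Big)\dd t+o(1).
\end{equation}

\medskip\noindent\underline{Step 2: The left-hand side.}
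The field $V_i$ equals $\frac12\eta_i^2+\frac12P(\eta_i^2)-\sigma\eta_iP\eta_i$. Hence, by \eqref{eq:second},
\[
[nm-\bar c]_N=(1+\epsilon_N)[\eta_0\eta_1]_N+\sum_{i\in I}\epsilon_N^i[V_i]_N-[m]_N+o(1).
\]
Since $V_i\ge0$, Lemma~\ref{lem:loc} shows that the lower limit of this expression is at least $(1+\epsilon)\Pi+[\theta_0^2+\epsilon\theta_1^2]$. So the lower limit of the left-hand side of \eqref{eq:bal} is at least the left-hand side of \eqref{eq:rel}.

\medskip\noindent\underline{Step 3: Smoothing the right-hand side.}
Let $0<\delta\le1$. By \eqref{eq:heat}, a shift by $|z|_\infty\le2\delta N$ changes the kernels of $G$ and $\nabla_eG$ in $\ell^1(\Z^d)$ by at most
\[
C\delta+C\int_0^\infty\ee^{-s}\min\{s^{-1/2},\delta s^{-1}\}\,\dd s\le C\sqrt\delta .
\]
The coefficients of $B$ are bounded and Lipschitz. Hence $|(1-A_{\delta N})Bf|\le\sum_zk(z)\tau_z|f|$ for some deterministic $k\ge0$ with $\sum_zk(z)\le C\sqrt\delta$. By Lemma~\ref{lem:energy}, $\E\int_0^T\la\tau_z|f|,|h|\ra\,\dd t\le C$ uniformly in $z$. So we may replace $h$ by $A_{\delta N}h$ in \eqref{eq:bal} at a cost $C\sqrt\delta$. Moreover,
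\[
\la Bf,A_{\delta N}h\ra-\frac\lambda2\|f\|_{-1}^2\le\frac{C_0}\lambda\|A_{\delta N}h\|_2^2 .
\]

\medskip\noindent\underline{Step 4: Passing to the limit.}
It remains to show that, for fixed $\delta$,
\begin{equation}\label{eq:young}
\limsup_N\E\int_0^T\ee^{-\lambda t}\|A_{\delta N}h\|_2^2\,\dd t\le[(\vartheta-\fm)^2].
\end{equation}
Replacing $m$ by $m\wedge j$ changes $\|A_{\delta N}h\|_2$ by at most $C_\delta y$, where $y=\la w,(m-j)_+\ra$. By \eqref{eq:second} we have $\E\int_0^Ty\le C/j$. By \eqref{eq:mass} we have $y\le C+\Xi_N$, and hence $y^2\le2Cy+4\Xi_N^2$. Therefore $\E\int_0^Ty^2\le C/j+o(1)$.

Next, for fixed $l$, replacing $m\wedge j$ by $A_l(m\wedge j)$ changes $A_{\delta N}h$ by $O(jl/(\delta N))\,w$. Since $A_{\delta N}$ is a contraction, the resulting integral is at most $[(A_l(m\wedge j)-\fm^N)^2]_N$. Now let $N\to\infty$, then $l\to\infty$ using the ergodic theorem, and then $j\to\infty$. This gives \eqref{eq:young}. Finally let $\delta\downarrow0$.
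\end{proof}

\section{Identification of the limit}\label{s.ident}

We show that $X_i=\rho_i$ a.s. Section~\ref{ss.lin} treats linear parameters. Sections~\ref{ss.fast} and~\ref{ss.slow} treat the remaining parameters with $\Upsilon=\infty$ and $\Upsilon<\infty$, respectively. Section~\ref{ss.end} completes the proof of Theorem~\ref{thm:main}.

\subsection{Linear parameters}\label{ss.lin}

Let $\Upsilon<\infty$ and $\sigma\kappa=0$. Then \eqref{eq:lim1} and Lemma~\ref{lem:duh} give $\sum_i[|X_i-\rho_i|]\le(C/\lambda)\sum_i[|X_i-\rho_i|]$. So $X_i=\rho_i$ if $\lambda$ is large.

Let $\Upsilon=\infty$. If $\sigma\kappa=0$, then $S=0$ means that $(1-\kappa)X_1=(1+\kappa)X_0$. If $\sigma=1$ and $\kappa=\pm1$, then all terms of $S$ have the same sign, so the same relation holds. In these cases $\Phi_0(s)=\frac12(1-\kappa)s$ and $\Phi_1(s)=\frac12(1+\kappa)s$. Hence $X_i=\Phi_i(X_0+X_1)$, and \eqref{eq:lim0} is the linear equation \eqref{eq:ND}. Lemma~\ref{lem:duh} gives $X_0+X_1=\rho$, and so $X_i=\rho_i$.

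\subsection{Fast switching}\label{ss.fast}

Let $\Upsilon=\infty$. By Lemma~\ref{lem:loc}, $\theta_i=\Phi_i(\theta)$ and $\vartheta=\Phi(\theta)$. The amounts of slow mass and of reaction that are not seen by the local limit are
\[
\beta_1=[X_1]-[\theta_1]\ge0,\qquad\beta=\Pi-[\theta_0\theta_1]\ge0 .
\]
Subtracting $[R_\kappa(\theta_0,\theta_1)]=0$ from the limit in \eqref{eq:lim2}, we obtain
\begin{equation}\label{eq:defect}
(1-\kappa)\beta_1=2\sigma\kappa\beta .
\end{equation}

We claim that $\|\fm\|_\infty\beta_1\le\beta$. If $\sigma=-1$ or $\epsilon>0$, then $\beta_1=0$. If $\sigma=1$ and $\kappa<0$, then $\beta_1=0$ by \eqref{eq:defect}. In the remaining case $\sigma=1$, $\epsilon=0$ and $0<\kappa<1$, and the claim follows from \eqref{eq:defect} and the saturation bound \eqref{eq:sat}.

Splitting $n=n\wedge j+(n-j)_+$ and letting $j\to\infty$ after $N\to\infty$, we get
\[
\limsup_N\,[n\fm^N]_N\le[\theta\fm]+\|\fm\|_\infty\beta_1\le[\theta\fm]+\beta .
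\]
Insert this in \eqref{eq:rel}. Since $\theta\vartheta=\theta_0^2+\epsilon\theta_1^2+(1+\epsilon)\theta_0\theta_1$ and $\fm=\Phi(\rho)$, we find
\[
\big[(\theta-\rho)(\Phi(\theta)-\Phi(\rho))\big]\le\frac{C_0}\lambda\big[(\Phi(\theta)-\Phi(\rho))^2\big].
\]
Because $\Phi$ is non-decreasing and $1$-Lipschitz, the left-hand side is at least $[(\Phi(\theta)-\Phi(\rho))^2]$, which is finite. For $\lambda>C_0$ it follows that $\Phi(\theta)=\Phi(\rho)$ almost everywhere. Hence $X_0+\epsilon X_1=\fm$, and \eqref{eq:lim0} gives $X_0+X_1=\rho$. If $\epsilon<1$, these two relations give $X_i=\rho_i$. If $\epsilon=1$, then $\Phi$ is the identity, so $\theta=\rho$ and $X_i=\nu_{t,u}(\Phi_i(\theta))=\rho_i$.

\subsection{Diffusive switching}\label{ss.slow}

Let $\Upsilon<\infty$. The relation \eqref{eq:defect} is no longer available. We replace it by a dynamical bound on the slow mass that lies in dense mesoscopic blocks.

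\paragraph{The mesoscopic scale.}
We choose integers $\ell=\ell_N$ such that
\begin{equation}\label{eq:ell}
\frac{\ell^{d+1}}{N^2}\to0,\qquad\frac{N^2}{\ell^{d+2}}\to0,\qquad
\lim_{K\to\infty}\limsup_N\E\big\la w^2,(A_\ell\eta_1(0)-K)_+\big\ra=0 .
\end{equation}
For $d\ge2$ take $\ell=\lceil N^{4/(2d+3)}\rceil$. The last condition then follows from $\alpha>1$ and Jensen's inequality. For $d=1$ and fixed $\delta>0$, Assumption~\ref{ass}(i) gives $A_{\lceil\delta N\rceil}\eta_1(0)\le\|\bar\rho_1\|_\infty+1$ on $[-N/\delta,N/\delta]$ with probability tending to $1$. By a diagonal argument this remains true for some $\delta_N\to0$ with $\delta_N\ge N^{-1/4}$. Since $\la v,n(0)\ra\le C$, the choice $\ell=\lceil\delta_NN\rceil$ satisfies \eqref{eq:ell}.

Partition $\Z^d$ into cubes of side $\ell$, and let $\tilde F$ denote the block average of a field $F$. For $j,k\in\N$ put
\[
\zeta_k=\eta_1\mathbf 1\{\tilde\eta_1\le k\}.
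\]
Along a further subsequence, the measures associated with $\zeta_k$ and $(\eta_0\wedge j)\zeta_k$ converge, jointly with the earlier ones, to limits $Z_k\le k$ and $X^{j,k}\le jk$. These increase in $j$ and $k$. Define
\[
Z=\lim_{k\to\infty}Z_k,\qquad U=X_1-Z\ge0 .
\]
If $\epsilon>0$, then $[\eta_1-\zeta_k]_N\le C/k$ by \eqref{eq:second}. Thus $\epsilon U=0$ in all cases.

The next lemma uses summation by parts along a flow, as in \cite{JM,DFPV}.

\begin{lemma}{\bf [Factorisation outside dense blocks]}\label{lem:fact}
A.s., $\lim_{j\to\infty}X^{j,k}=X_0Z_k$ for every $k$.
\end{lemma}

\begin{proof}
Fix $j,k$, $\phi\in C_c([0,T]\times\R^d)$ and $0<\delta\le1$. In Steps 1 and 2 constants may depend on $j,k,\phi$. At a given time put
\[
g=\eta_0\wedge j,\qquad h=\phi\zeta_k,\qquad a=h-A_{\delta N}\tilde h,\qquad Y=\la a,g\ra .
\]
Then $|\tilde h|$, $\|a\|_1$ and $|Y|$ are bounded by a deterministic constant. Choose $L$ so large that everything below takes place in $\Lambda_{LN}$.

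\medskip\noindent\underline{Step 1: A flow.}
We claim that
\[
Y=N^{1-d}\sum_{b=(x,y)}F_b\,\big(g(y)-g(x)\big),
\]
where the sum runs over the bonds of layer $0$, the $F_b$ depend only on $\eta_1$, and
\begin{equation}\label{eq:flow}
N^{-d}\sum_bF_b^2\le C\big(\ell^{d+1}N^{-2}+\delta^2\big),\qquad\max_b|F_b|\le C\big(\ell^d/N+\delta\big).
\end{equation}
Indeed, a block contributes $N^{-d}\ell^{-d}\sum_{x,x'}h(x)(g(x)-g(x'))$ to $\la h-\tilde h,g\ra$, with $x,x'$ in the block. Telescope each difference along a path of length at most $d\ell$ inside the block. The sum of $|h|$ over the block is at most $C\ell^d$. So the resulting coefficients satisfy $|F_b|\le C\ell^d/N$, and their absolute values add up to at most $C\ell^{d+1}/N$ in each of the $O((N/\ell)^d)$ blocks. For the remaining part $\la\tilde h,g-A_{\delta N}g\ra$, telescope $g(x)-g(x+z)$ along the translate by $x$ of a fixed shortest path from $0$ to $z$. This gives coefficients bounded by $C\delta$, and \eqref{eq:flow} follows.

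\medskip\noindent\underline{Step 2: The flow is cheap.}
Write $g(x)=\sum_{r=1}^j\mathbf 1\{\eta_0(x)\ge r\}$ and fix $b=(x,y)$. If $\sigma=1$, moving $r$ fast particles across $b$ is a bijection $\xi\mapsto\xi'$ from $\{\xi_0(x)\ge r\}$ to $\{\xi_0(y)\ge r\}$. If $\sigma=-1$, only $r=1$ occurs and we exchange the two occupation numbers. In both cases the map leaves $F_b$ unchanged, and it changes $Y$ by at most $CN^{-d}(|a(x)|+|a(y)|)$. Non-zero values of $c_b^\pm$ are at least $1$, so
\[
\sum_\xi\big(\sqrt{p(\xi')}-\sqrt{p(\xi)}\big)^2\le r^2\cD_b^{LN}.
\]
A change of variables and Cauchy--Schwarz therefore give
\[
\big|\E[YF_b(g(y)-g(x))]\big|\le C\big(\E[F_b^2]\,\cD_b^{LN}\big)^{1/2}+CN^{-d}\,\E\big[|F_b|(|a(x)|+|a(y)|)\big].
\]
Multiply by $N^{1-d}$, sum over $b$ and integrate in time. By \eqref{eq:flow} and Lemma~\ref{lem:ent},
\[
\E\int_0^TY^2\,\dd t\le C\big(\ell^{d+1}N^{-2}+\delta^2\big)^{1/2}+C\big((\ell/N)^d+\delta\big)\le C\delta+o(1).
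\]

\medskip\noindent\underline{Step 3: Passing to the limit.}
We have $Y=\la h,g\ra-\la\tilde h,A_{\delta N}g\ra$. By \eqref{eq:second}, replacing $g$ by $\eta_0$ in the last term costs at most $C_{\phi,k}/j$ in the expected time integral, uniformly in $\delta$ and $N$.

Since $\Upsilon<\infty$, it follows from \eqref{eq:drift}, \eqref{eq:second} and \eqref{eq:mart} that $t\mapsto A_{\delta N}\eta_0(x,t)$ is the sum of a process with expected total variation at most $C_\delta$ and a vanishing martingale. This holds locally uniformly in $x/N$. So smoothing this field in time on a scale $\delta'$ costs $C_\delta\delta'+o(1)$ in expected local $L^1$-norm. The smoothed field converges locally uniformly, while $\tilde h$ is bounded and converges weakly to $\phi Z_k$. Hence $\int_0^T\la\tilde h,A_{\delta N}\eta_0\ra\,\dd t$ converges, jointly with the other limits, to $\iint\phi Z_k(\varphi_\delta*X_0)$. Here $\varphi_\delta$ is the probability density proportional to $\varphi(\cdot/\delta)$. Thus
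\[
\E\Big|\iint\phi\,\big\{X^{j,k}-Z_k(\varphi_\delta*X_0)\big\}\Big|\le C_{\phi,j,k}\sqrt\delta+C_{\phi,k}/j .
\]
Let $\delta\downarrow0$ and then $j\to\infty$.
\end{proof}

By Lemma~\ref{lem:fact}, $X_{01}\ge X_0Z$. In this regime we define the reaction defect by
\begin{equation}\label{eq:beta}
\beta:=\Pi-[X_0Z]=\lim_k\lim_j\lim_N\big[\eta_0\eta_1-(\eta_0\wedge j)\zeta_k\big]_N\ \ge\ [X_{01}-X_0Z]\ \ge\ 0 .
\end{equation}

\begin{lemma}{\bf [Dense blocks are fed only by the defect]}\label{lem:U}
For large $\lambda$ we have $[U]\le C\beta/\lambda$.
\end{lemma}

\begin{proof}
Let $\hat\eta=A_\ell\eta_1$. Let $\psi_K$ be the convex function with $\psi_K(0)=0$ and $\psi_K'(s)=(s-K)_+\wedge1$. We apply Dynkin's formula to $\ee^{-\lambda t}\la w^2,\psi_K(\hat\eta)\ra$. For the first-order terms we use
\[
\psi_K'(\hat\eta)\Delta_N\hat\eta\le\Delta_N\psi_K(\hat\eta),\qquad-R_{\kappa_N}(\eta_0,\eta_1)\le2(\eta_0+\eta_0\eta_1).
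\]
A horizontal jump changes $\hat\eta$ by $O(\ell^{-d-1})$ on $O(\ell^d)$ sites, and a switch changes it by $O(\ell^{-d})$ on $O(\ell^d)$ sites. Since $\psi_K''\le1$, the bound \eqref{eq:second} shows that the second-order terms contribute at most $C(N^2\ell^{-d-2}+\ell^{-d})$, which tends to $0$. Therefore
\[
(\lambda-C)[\psi_K(\hat\eta)]_N\le\E\big\la w^2,(\hat\eta(0)-K)_+\big\ra+C\big[\mathbf 1\{\hat\eta>K\}\,A_\ell(\eta_0+\eta_0\eta_1)\big]_N+o(1).
\]
We have $[\mathbf 1\{\hat\eta>K\}]_N\le C/K$, $[(A_\ell\eta_0)^2]_N\le C$ and $A_\ell((\eta_0\wedge j)\zeta_k)\le Cjk$. So the last bracket is at most
\[
CK^{-1/2}+Cjk/K+C\big[\eta_0\eta_1-(\eta_0\wedge j)\zeta_k\big]_N .
\]
Let $N,K,j,k\to\infty$ in this order. By \eqref{eq:ell} and \eqref{eq:beta},
\[
\lim_{K\to\infty}\limsup_N\,[\psi_K(\hat\eta)]_N\le C\beta/\lambda .
\]
Finally, $\hat\eta\ge5^{-d}\tilde\eta_1$ and $\psi_K(s)\ge s-K-1$. For $k\ge2\cdot5^d(K+1)$ this gives
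\[
[U]\le\liminf_N\,[\eta_1-\zeta_k]_N\le C\limsup_N\,[\tilde\eta_1\mathbf 1\{\tilde\eta_1>k\}]_N\le C\limsup_N\,[\psi_K(\hat\eta)]_N .
\]
Letting $K\to\infty$ proves the claim.
\end{proof}

\paragraph{Closing the estimates.}
Put
\[
Y_0=X_0-\rho_0,\qquad Y_1=Z-\rho_1,\qquad\mathcal N=\big[|Y_0|+|Y_1|+U\big]<\infty .
\]
The function $\fm$ is bounded, and continuous for $t>0$. Small times contribute little by \eqref{eq:mass}. Hence $[n\fm^N]_N\to[(X_0+Z+U)\fm]$. Using $\Pi=[X_0Z]+\beta$, $X_0=\nu_{t,u}(\theta_0)$ and $\epsilon Z=\epsilon\nu_{t,u}(\theta_1)$, we can write the left-hand side of \eqref{eq:rel} as
\[
\big[(\theta_0-\rho_0)^2+\epsilon(\theta_1-\rho_1)^2\big]+(1+\epsilon)\big([Y_0Y_1]+\beta\big)-[U\fm].
\]
For $\lambda\ge2C_0$ the first bracket absorbs the right-hand side of \eqref{eq:rel}. So $[Y_0Y_1]+\beta\le C[U]$. Both $Y_0$ and $Y_1$ are bounded below by a constant, so the negative part of $Y_0Y_1$ is at most $C(|Y_0|+|Y_1|)$. Hence
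\begin{equation}\label{eq:close}
[|Y_0Y_1|]+\beta\le C\mathcal N .
\end{equation}
Since
\[
X_{01}-\rho_0\rho_1=(X_{01}-X_0Z)+Y_0Y_1+\rho_1Y_0+\rho_0Y_1,
\]
it follows from \eqref{eq:beta} and \eqref{eq:close} that $[|X_{01}-\rho_0\rho_1|]\le C\mathcal N$. Now \eqref{eq:lim1} and Lemma~\ref{lem:duh} give $[|X_i-\rho_i|]\le C\mathcal N/\lambda$, while Lemma~\ref{lem:U} and \eqref{eq:close} give $[U]\le C\mathcal N/\lambda$. As $|Y_1|\le|X_1-\rho_1|+U$, we conclude that $\mathcal N\le C\mathcal N/\lambda$. For large $\lambda$ this forces $\mathcal N=0$. Thus, a.s.,
\[
X_0=\rho_0,\qquad X_1=\rho_1,\qquad X_{01}=\rho_0\rho_1 .
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss.end}

All limit points are deterministic and equal. Hence the measures associated with $\eta_i$ converge in probability to $\rho_i$, which includes the last claim of part (b). If $\Upsilon<\infty$ and $\sigma\kappa\ne0$, the measure associated with $\eta_0\eta_1$ also converges to $\rho_0\rho_1$. If $\sigma\kappa=0$, its coefficient in $R_{\kappa_N}$ tends to $0$.

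Let $F$ be one of these convergent fields and let $0\le\psi\in C_c(\R^d)$. The functions $t\mapsto\int_0^t\la\psi,F(s)\ra\,\dd s$ are non-decreasing and have a continuous limit, so they converge uniformly on $[0,T]$ in probability. By linearity the same holds for signed $\psi$. Insert this in Dynkin's formula for $\la\phi,\eta_i\ra$ if $\Upsilon<\infty$, and for $\la\phi,n\ra$ if $\Upsilon=\infty$. The initial values converge by Assumption~\ref{ass}(i), and the martingales vanish uniformly by \eqref{eq:mart}. By the weak formulations of \eqref{eq:RD} and \eqref{eq:ND}, the uniform limits are $\int\phi\rho_i(t)$ and $\int\phi\rho(t)$, respectively.\qed

\appendix
\section{Construction of the process}\label{s.app}

Fix $N$, and start the Markov chain with generator $\cL_N$ from the finitely many particles of $\eta(0)$ that lie in $\Lambda_k$. Since $\cL_N\la v,n\ra=\la\Delta_Nv,m\ra\le C\la v,n\ra$, the process $\ee^{-Ct}\la v,n(t)\ra$ is a non-negative supermartingale given $\eta(0)$. So $\sup_{t\le T}\la v,n(t)\ra$ is tight, uniformly in $k$.

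As long as $\la v,n\ra$ stays below a given level, the occupation numbers and jump rates in any finite set are bounded uniformly in $k$. By Aldous' criterion, the chains are tight in the Skorokhod space over the product topology. For local $f$, the function $\cL_Nf$ is local and hence continuous. After stopping when the number of particles near the support of $f$ exceeds a given level, the martingale property passes to the limit. Thus every limit point solves the local martingale problem. By Fatou's lemma it satisfies $\sup_{t\le T}\la v,n(t)\ra<\infty$ a.s.

\end{document}
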